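\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\g{\mathfrak g}
\newcommand\fb{\mathfrak b}
\newcommand\fn{\mathfrak n}
\newcommand\ft{\mathfrak t}
\newcommand\fl{\mathfrak l}
\newcommand\fp{\mathfrak p}
\newcommand\fu{\mathfrak u}
\newcommand\fC{\mathfrak C}
\newcommand\tg{\widetilde{\mathfrak g}}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\ext{{\textstyle\bigwedge}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\DR{DR}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\ind{ind}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
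\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}

\title[Hessenberg varieties and the commuting scheme]{Hessenberg varieties, minuscule weights\\ and the commuting scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the equivariant bigraded Hilbert series of the commuting scheme of any complex reductive Lie algebra, and that of each isotypic component of its normalized isospectral cover. The commuting scheme of $\mathfrak{gl}_n$ was treated by Garbali and Zinn-Justin. The general answer is a combination of explicit sums over the Weyl group, with coefficients determined by the characters of Hessenberg varieties. Outside type $E_8$ we also obtain closed formulas, from a recurrence attached to minuscule weights and from an action of $SL_3$ on syzygies.
\end{abstract}
\maketitle

\section{Introduction}
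\subsection{The commuting scheme and its isospectral cover}
Let $G$ be a connected complex reductive group with simply connected derived subgroup. Fix a maximal torus and a Borel subgroup $T\subset B$, with Lie algebras $\ft\subset\fb=\ft\oplus\fn\subset\g$, and identify $\g$ with $\g^*$ by an invariant form. We take the positive roots $\Phi^+\subset\Phi$ to be the weights of $\g/\fb$. Write $\rho$ for their half sum, $W$ for the Weyl group, $N=|\Phi^+|$ and $r=\dim\ft$. The {\em commuting scheme} is
\[
\fC_\g=\{(X_1,X_2)\in\g^2:\ [X_1,X_2]=0\}.
\]
It is irreducible of dimension $\dim\g+r$ \cite{Ri}.

The ring $S=\CC[\g^2]$ is bigraded, and we record the degrees in $X_1,X_2$ by variables $q_1,q_2$. Put
\[
\FF=\QQ(q_1,q_2),\qquad t=q_3=(q_1q_2)^{-1},\qquad
\Lambda_\g(u)=(1-u)^r\prod_{\alpha\in\Phi}(1-ue^\alpha).
\]
The {\em $K$-polynomial} of a finitely generated bigraded $G$-equivariant $S$-module $M$ is the numerator of its character:
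$K(M)=\Lambda_\g(q_1)\Lambda_\g(q_2)\ch M$. Our subject is
\[
K_\g=K(\CC[\fC_\g]).
\]

Garbali and Zinn-Justin \cite[Thm.~3]{GZJ} identified $K_{\mathfrak{gl}_n}$ with a shuffle algebra element and with a partition function of lattice paths, on the assumption that the commuting scheme is Cohen--Macaulay. Sempliner and Yang \cite[Thm.~1.2]{SY} have since proved that $\fC_\g$ is normal and Cohen--Macaulay for every $\g$, so that formula is now unconditional. Goyal \cite{Go} found the singly graded Hilbert series in type $G_2$ with the help of a computer, and a formula for the degree of $\fC_\g$ when the commuting scheme of $\fb$ is a complete intersection. We know of no earlier formula for $K_\g$ in general type, or for the series $B_n$, $C_n$, $D_n$.

We work with a larger family of modules. Let $R$ be the coordinate ring of the normalization of the {\em isospectral commuting variety}, the closure in $\g^2\times\ft^2$ of the set of all $(gx_1,gx_2,x_1,x_2)$ with $g\in G$ and $x_i\in\ft$. For a representation $E$ of $W$, with character $\chi_E$, set
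\[
R_E=(E\otimes R)^W,\qquad K_E=K(R_E).
\]
The ring $R^W$ is the coordinate ring of the normalized commuting variety \cite{Gi12}. Hence $R^W=\CC[\fC_\g]$ by \cite{SY}, and $K_\g=K_{\rm triv}$. This is the only use we make of \cite{SY}. Ginzburg computed the character of $R$, which is the case of the regular representation, and raised the question of its $W$-module structure \cite[\S1.5]{Gi10}; see also \cite{BG}.

\subsection{A formula in all types}
Call $J\subset\Phi^+$ an {\em ideal} if $H_J=\fb\oplus\bigoplus_{\alpha\in J}\g_\alpha$ is $B$-stable; these are the lower order ideals of the root poset. We attach two objects to an ideal. The first is the sum
\begin{equation}\label{eq:Z}
Z_J=(1-q_2)^r\,\Sym\Bigg(\prod_{\alpha\in\Phi^+}\omega(e^\alpha)\prod_{\alpha\in J}\frac{1-tq_1e^{-\alpha}}{1-q_1e^{-\alpha}}\Bigg),
\end{equation}
where
\[
\Sym=\sum_{w\in W}w,\qquad
\omega(z)=\frac{(1-q_1/z)(1-q_2/z)(1-q_1q_2z)}{1-1/z}.
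\]
The second is a class function on $W$. Let $\mathrm{Spl}^i_J$ be the space of families $(p_v)_{v\in W}$ of homogeneous polynomials of degree $i$ on $\ft$ such that $v\alpha$ divides $p_v-p_{vs_\alpha}$ whenever $\alpha\in J$. With the action $(w\cdot p)_v=w(p_{w^{-1}v})$, put
\[
\theta_J(w)=\det(1-tw)\sum_{i\ge0}t^i\operatorname{tr}(w,\mathrm{Spl}_J^i).
\]
Determinants of elements of $W$ are always taken on $\ft$. The function $\theta_J$ is a polynomial in $t$. It is the graded character of Tymoczko's {\em dot action} \cite{Ty} on the cohomology of the Hessenberg variety $\mathrm{Hess}_J=\{gB: g^{-1}s\in H_J\}$, where $s\in\ft$ is regular.

\begin{thm}\label{thm:all}
For every reductive $\g$, the $\theta_J$ span the $\QQ(t)$-valued class functions on $W$. Given a representation $E$ of $W$, choose any $c_J\in\FF$ such that
\begin{equation}\label{eq:system}
\sum_Jc_J\,\theta_J(w)=\frac{\chi_E(w)}{\det(w-q_2)}\qquad(w\in W).
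\end{equation}
Then $K_E=\sum_Jc_JZ_J$.
\end{thm}

In particular, if the $w_j$ represent the conjugacy classes of $W$ and the $\theta_{J_i}$ form a basis, then
\begin{equation}\label{eq:det}
K_\g=-\frac{1}{\det\big(\theta_{J_i}(w_j)\big)}\,
\det\begin{pmatrix}\theta_{J_i}(w_j)&Z_{J_i}\\ \det(w_j-q_2)^{-1}&0\end{pmatrix}.
\end{equation}

\begin{ex}
For $\mathfrak{sl}_2$, $\theta_\emptyset$ is the regular character and $\theta_{\{\alpha\}}=1+t$. Therefore
\[
K_{\mathfrak{sl}_2}=\frac{Z_\emptyset}{1-q_2^2}-\frac{Z_{\{\alpha\}}}{(1+t)(1+q_2)}
=1-q_1q_2(e^\alpha+1+e^{-\alpha})+q_1q_2(q_1+q_2).
\]
\end{ex}

\subsection{Minuscule weights}
In most types one can avoid solving \eqref{eq:system}. Let $L$ be a standard Levi subgroup, with Lie algebra $\fl$, roots $\Phi_L$ and Weyl group $W_L$. For a $W_L$-invariant function $F$, define
\[
\ind_L(F)=\sum_{w\in W/W_L}w\Bigg(F\prod_{\alpha\in\Phi^+\setminus\Phi_L}\omega(e^\alpha)\Bigg).
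\]
We call a weight $\lambda$ {\em minuscule} if $\langle\lambda,\alpha^\vee\rangle\in\{0,1\}$ for all $\alpha\in\Phi^+$.

\begin{thm}\label{thm:rec}
Let $\lambda$ be minuscule, and let $L$ be the Levi subgroup whose roots are those orthogonal to $\lambda$. Then
\[
\Bigg(\sum_{\mu\in W\lambda}e^\mu\Bigg)K_\g=\ind_L\big(e^\lambda K_\fl\big).
\]
\end{thm}

For the vector representation of $\mathfrak{gl}_n$, this is the recurrence of \cite[\S5.1]{GZJ}. The idea of pushing forward a line bundle to obtain it comes from that paper. Iteration gives the following.

\begin{cor}\label{cor:closed}
Suppose that $\g$ has no factor of type $G_2$, $F_4$ or $E_8$. Choose a chain $G=L_0\supset\dots\supset L_m=T$ in which $L_j$ is attached to a minuscule weight $\lambda_j$ of $L_{j-1}$. Then
\[
K_\g=\Sym\Bigg(\Pi\prod_{\alpha\in\Phi^+}\omega(e^\alpha)\Bigg),\qquad
\Pi=\prod_{j=1}^m\frac{e^{\lambda_j}}{\sum_{\mu\in W_{L_{j-1}}\lambda_j}e^\mu}.
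\]
\end{cor}

\begin{ex}
In the usual coordinates $x_i=e^{\varepsilon_i}$ one may take
\begin{gather*}
\Pi_{B_n}=\prod_{i=1}^n\frac{x_i^2}{(1+x_i)(x_i+\dots+x_n)},\\
\Pi_{C_n}=\prod_{i=1}^{n}\frac{x_i}{\sum_{j\ge i}(x_j+x_j^{-1})},\qquad
\Pi_{D_n}=\prod_{i=1}^{n-1}\frac{x_i}{\sum_{j\ge i}(x_j+x_j^{-1})}.
\end{gather*}
For $E_7$ and $E_6$ one uses $E_7\supset E_6\supset D_5$ and the representations of dimensions $56$ and $27$.
\end{ex}

\subsection{Syzygies and small rank}
It was observed in \cite[\S5.3]{GZJ} that $t^NK_{\mathfrak{gl}_n}$ is symmetric in $q_1,q_2,q_3$. We show that this holds in every type, and that it comes from a symmetry of the Betti numbers themselves. Write $\Tor_i(R_E)_{a,b}$ for the part of bidegree $(a,b)$ of $\Tor_i^S(R_E,\CC)$.

\begin{thm}\label{thm:sl3}
The space $\bigoplus_i\Tor_i^S(R_E,\CC)$ carries an action of $SL_3$ which commutes with $G$ and preserves the grading by $2a+2b-3i$. The torus $\operatorname{diag}(q_1,q_2,q_3)$ acts on $\Tor_i(R_E)_{a,b}$ by $q_1^{a-N}q_2^{b-N}$. In particular $t^NK_E$ is symmetric in $q_1,q_2,q_3$, and there are isomorphisms of $G$-modules
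\[
\Tor_i(R_E)_{a,b}\cong\Tor_{i+2N-2b}(R_E)_{a-b+N,\,2N-b}.
\]
\end{thm}

This leads to closed formulas for $G_2$ and $F_4$. For a standard Levi subgroup $L$, let $r_L$ be its semisimple rank and $N_L$ its number of positive roots. For $k=1,2,3$ define
\begin{align*}
\mathsf p(q_k)&=(tq_k)^{-N}\Lambda_\g(q_k),\\
\mathsf p(q_k^{-1})&=(-q_k)^{-r}\sum_L(-1)^{r_L}(tq_k)^{-N_L}\ind_L\big(\Lambda_\fl(q_k)\big),
\end{align*}
where $L$ runs over all standard Levi subgroups, including $T$ and $G$.

\begin{thm}\label{thm:small}
Suppose that $r\le5$, and let $\Sigma$ consist of any $r+1$ of the six elements $q_k^{\pm1}$. Then
\[
K_\g=\sum_{u\in\Sigma}\frac{\mathsf p(u)}{\prod_{u'\in\Sigma\setminus\{u\}}(u'-u)}.
\]
\end{thm}

\begin{ex}
Let $r=2$ and $\Sigma=\{q_1,q_2,q_3\}$. Setting $e^\alpha=1$ and letting $q_1,q_2\to s$, we find the Hilbert series $H(s)/(1-s)^{2N+4}$, where
\[
H(s)=\frac{(1+s)^{2N+2}+s^{N+1}\big(N+(N+1)(2s+2s^2+s^3)\big)}{(1+s+s^2)^2}.
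\]
The degrees in types $A_2$, $B_2$, $G_2$ are $31$, $117$, $1825$. For $G_2$ the coefficients of $H$ are
\[
1,\ 12,\ 64,\ 198,\ 388,\ 492,\ 395,\ 198,\ 64,\ 12,\ 1,
\]
in agreement with \cite[Thm.~1.1]{Go}.
\end{ex}

\subsection{Plan of the paper}
Theorem~\ref{thm:all} is proved in \S\ref{sec:hess}, by computing the characters of certain Hodge modules in two ways. Parabolic induction and matrix factorizations are set up in \S\ref{sec:ind}. They are applied to Theorem~\ref{thm:rec} in \S\ref{sec:rec}, and to Theorems~\ref{thm:sl3} and~\ref{thm:small} in \S\ref{sec:sym}, which closes with some remarks.

\section{Hessenberg varieties and Hodge modules}\label{sec:hess}
Extend $\chi_E\mapsto K_E$ to an $\FF$-linear map $\mathsf K$ on class functions, and put $\delta_u(w)=\det(w-u)$. We shall prove that $Z_J=\mathsf K(\theta_J\delta_{q_2})$, and then that the $\theta_J$ span.

\subsection{Hodge modules}
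We use the following results of Saito \cite{Sa88,Sa90,Sa91}. Our $D$-modules are left modules, and the constant Hodge module $\cO$ has $\gr_0^F\cO=\cO$.
\begin{itemize}
\item[(S1)] Direct images of polarizable Hodge modules under projective maps are strict, satisfy the decomposition theorem, and commute with $\gr^F\DR$. For smooth $Y$ one has $\gr^F_{-p}\DR(\cO_Y)=\Omega_Y^p[\dim Y-p]$. A pure Hodge module with strict support is determined by its generic variation of Hodge structure.
\item[(S2)] If $\pi:Y\to Y'$ is a generically finite projective surjection of smooth varieties, then the first nonzero step of the Hodge filtration of $\mathcal H^0\pi_+\cO_Y$ is $F_0$. It is the direct image of the relative canonical sheaf.
\item[(S3)] If $\cM$ is a Hodge module on a projective variety and $\mathcal L$ is ample, then $\gr^F\DR(\cM)\otimes\mathcal L$ has no hypercohomology in positive degrees.
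\end{itemize}

Let $\cM$ be a Hodge module on $\g$, equivariant under $G$ and dilations. Give a homogeneous section of $\gr_p^F\cM$ of degree $d$ the weight $q_1^dt^{-p}$. Linear functions on $\g$ then have weight $q_1$, and constant vector fields have weight $q_2$. So $\gr\cM$ is a bigraded module over $\CC[T^*\g]=S$. The Tate twist $(-i)$ multiplies its character by $t^i$.

Suppose that $Y$ is smooth and that $Y\to\g$ is projective and equivariant. Write the direct image of $\QQ_Y[\dim\g]$ as $\bigoplus_j\cM_j[-j]$. Taking Euler characters of $\gr^F\DR$ in (S1) gives the usual motivic Chern class identity
\begin{equation}\label{eq:mc}
\sum_p(-t)^p\chi(Y,\Omega_Y^p)=\Lambda_\g(tq_1)\sum_j(-1)^j\ch\gr\cM_j.
\end{equation}

\subsection{The Grothendieck sheaf}
Let $\tg=G\times^B\fb$, with its maps $\pi:\tg\to\g$ and $\nu:\tg\to\ft$. The map $\pi$ is small, and it is a $W$-cover over the regular semisimple locus. Hence $W$ acts on the Hodge module $\cG=\pi_+\cO_{\tg}$. Put $\cG_E=(E\otimes\cG)^W$, so that $\cG_{\rm triv}=\cO_\g$.

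The {\em Harish-Chandra module} $\cM_{HC}=(\pi\times\nu)_+\cO_{\tg}$ is the intersection cohomology module of $\g\times_{\ft/W}\ft$, and so it is $W$-equivariant. The main theorem of \cite{Gi12} is an isomorphism of $\CC[\g^2\times\ft^2]$-modules
\begin{equation}\label{eq:G1}
\gr\cM_{HC}\cong R.
\end{equation}

\begin{lem}\label{lem:groth}
$K(\gr\cG_E)=q_1^{-N}\,\mathsf K(\chi_E\,\delta_{q_2})$.
\end{lem}
\begin{proof}
The ring $R$ is the normalization of a quotient of $\CC[\g^2\times\ft^2]$. Its module automorphisms are therefore the multiplications by its units, which are constants. It follows that \eqref{eq:G1} respects the action of $G\times W$ and the bigrading, up to twisting by a one-dimensional character.

The projection $\g\times\ft\to\g$ is $W$-invariant and finite on the support of $\cM_{HC}$, and the direct image is $\cG$. By strictness, the associated graded of the relative de Rham complex resolves $\gr\cG$. Up to a one-dimensional character $\epsilon$, this is the Koszul complex of $R$ on the linear coordinates of the second copy of $\ft$. If $I$ is the ideal generated by these coordinates, then $\gr\cG\cong\epsilon\otimes R/I$. Moreover the graded trace of $w\in W$ on $R/I$ is $\det(1-q_2w)$ times its graded trace on $R$.

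To find $\epsilon$, take on both sides the part of least $q_2$-degree, and inside it the part of least $q_1$-degree. In $R/I$ this gives the constants. The relative canonical sheaf of $\pi$ is trivial, and the Jacobian of $\pi$ is $\Delta=\prod_{\alpha>0}\alpha\circ\nu$. So (S2) gives $F_0\cG=\Delta^{-1}\CC[\tg]$, and in $\gr\cG$ we obtain the line spanned by $\Delta^{-1}$. Thus $\epsilon=q_1^{-N}\mathrm{sgn}$. Finally, $\mathrm{sgn}(w)\det(1-q_2w)=\delta_{q_2}(w)$.
\end{proof}

For the trivial representation the lemma reads
\begin{equation}\label{eq:node}
\mathsf K(\delta_{q_2})=q_1^N\Lambda_\g(q_2).
\end{equation}

\subsection{The Hessenberg families}
For a $B$-stable subspace $U\subset\g$, let $\mathcal P_U$ be the direct image of the constant sheaf under $G\times^BU\to\g$. The Fourier transform exchanges $\mathcal P_U$ and $\mathcal P_{U^\perp}$ up to a shift. It takes the $\cG_E$ with $E$ irreducible to the simple summands of $\mathcal P_\fn$, which we call {\em Springer sheaves}. We need two known facts.
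\begin{itemize}
\item[(H1)] Every simple summand of $\mathcal P_{H_J^\perp}$ is a Springer sheaf. Consequently every simple summand of $\mathcal P_{H_J}$ has full support \cite{PS,VX}.
\item[(H2)] Over the regular semisimple locus, $G\times^BH_J\to\g$ is smooth, and a torus acts on each fibre with finitely many fixed points \cite{DPS}. The monodromy factors through $W$ and is the dot action \cite{BC}.
\end{itemize}

\begin{prop}\label{prop:hess}
$Z_J=\mathsf K(\theta_J\,\delta_{q_2})$ for every ideal $J$.
\end{prop}
\begin{proof}
Apply \eqref{eq:mc} to $Y=G\times^BH_J$. By (H2), $\mathrm{Hess}_J$ has no odd cohomology, and $E_i=H^{2i}(\mathrm{Hess}_J)$ has Hodge type $(i,i)$. Together with (H1) and (S1), this gives $\cM_{2i+1}=0$ and $\cM_{2i}\cong\cG_{E_i}(-i)$. These isomorphisms are equivariant because $G\times\CC^\times$ is connected. By Lemma~\ref{lem:groth},
\[
\sum_iK(\gr\cM_{2i})=q_1^{-N}\mathsf K(\theta_J\delta_{q_2}).
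\]

On the other hand, Weyl's character formula evaluates the left side of \eqref{eq:mc} as
\[
\frac{\Lambda_\g(tq_1)}{\Lambda_\g(q_1)}\,\Sym\Bigg(\prod_{\alpha\in\Phi^+}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}
\prod_{\alpha\in\Phi^+\setminus J}\frac{1-q_1e^{-\alpha}}{1-tq_1e^{-\alpha}}\Bigg).
\]
Hence $\sum_iK(\gr\cM_{2i})$ is $\Lambda_\g(q_2)$ times the symmetrization in this display. Since $tq_1q_2=1$, we have
\[
(1-q_2z)(1-q_2/z)\,\frac{(1-t/z)(1-q_1/z)}{(1-1/z)(1-tq_1/z)}=q_1^{-1}\omega(z).
\]
Using this once for each positive root, we obtain $q_1^{-N}Z_J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
Multiply \eqref{eq:system} by $\delta_{q_2}$ and apply $\mathsf K$. Proposition~\ref{prop:hess} gives $K_E=\sum_J c_JZ_J$.

It remains to prove that the $\theta_J$ span. We work in split Grothendieck groups of semisimple complexes, over $\QQ(v)$, where $v$ is the shift and $t=v^2$. The input is the following theorem of Lusztig. It is the part of his spanning theorem that belongs to the trivial primitive pair; see \cite[\S17]{Lu95} and \cite[\S\S1--3]{Lu10}.
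\begin{itemize}
\item[(L)] Let $\g=\bigoplus_i\g_i$ be the grading defined by a cocharacter $h$, with centralizer $G_0$. For each Borel subgroup $B'$ containing the image of $h$, take the direct image of the constant sheaf under
\begin{equation}\label{eq:graded}
G_0\times^{B'\cap G_0}(\fb'\cap\g_2)\to\g_2.
\end{equation}
Then every simple summand of one of these complexes is a $\QQ(v)$-linear combination of them.
\end{itemize}

The class of $\mathcal P_{H_J}$ in the basis $(\cG_E)$ is $\theta_J$, and the $H_J^\perp$ are all the $B$-stable subspaces of $\fn$. After Fourier transform, we must therefore express each Springer sheaf $IC(Ge,\phi)$ as a combination of the $\mathcal P_U$ with $U\subset\fn$. Here $e$ is nilpotent and $\phi$ is an irreducible representation of $A(e)=\pi_0(Z_G(e))$. We use induction on $\dim Ge$.

Let $h$ be a Jacobson--Morozov cocharacter for $e$. Then $G_0e$ is open in $\g_2$ and $A(e)=\pi_0(Z_{G_0}(e))$. Let $F_{B'}$ be the fibre of \eqref{eq:graded} over $e$. As $B'$ runs over representatives of the $G_0$-conjugacy classes, the $F_{B'}$ partition the $h$-fixed locus of the Springer fibre of $e$. The Springer fibre has no odd cohomology \cite{DLP}, and its $A(e)$-equivariant Euler characteristic equals that of the fixed locus. So $\phi$ occurs in some $H^*(F_{B'})$. Restricting (L) to $e$, we write $\phi$ as a $\QQ(v)$-combination of the graded $A(e)$-modules $H^*(F_{B'})$.

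Now put $U=(\fb'\cap\g_2)\oplus\g_{>2}$. It is stable under the Borel subgroup $(B'\cap G_0)\exp(\g_{>0})$ and lies in the corresponding nilradical. After conjugation it is a $B$-stable subspace of $\fn$. Let $G_{\ge0}$ be the parabolic subgroup with Lie algebra $\g_{\ge0}$. The resolution $G\times^{G_{\ge0}}\g_{\ge2}\to\overline{Ge}$ is an isomorphism over $Ge$. Hence $\mathcal P_U$ is supported on $\overline{Ge}$, and its stalk at $e$ is $H^*(F_{B'})$.

A combination of these $\mathcal P_U$ therefore equals $IC(Ge,\phi)$ plus terms supported on smaller orbits. By (H1) those terms are Springer sheaves, and the induction hypothesis applies to them. The $\theta_J$ thus span over $\QQ(v)$, and hence over $\QQ(t)$.\qed

\section{Parabolic induction and matrix factorizations}\label{sec:ind}
\subsection{Parabolic induction}
For a Lie algebra $\mathfrak a$, let $\cA_{\mathfrak a}=\CC[\mathfrak a^2]\otimes\ext\mathfrak a^*$ be the Koszul dg algebra of the equation $[X_1,X_2]=0$. Its odd generators have cohomological degree $-1$ and bidegree $(1,1)$. Let $D(G)$ be the derived category of bigraded $G$-equivariant dg $\cA_\g$-modules with finitely generated cohomology. It contains the $R_E$, and $K$ extends to it by alternating sums.

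Let $P\supset B$ be the parabolic subgroup with Levi factor $L$, and let $\fu$ be the nilradical of $\fp$. We identify $P$-modules with homogeneous sheaves on $G/P$, and define
\[
\Ind_L:D(L)\to D(G),\qquad \Ind_L(M)=R\Gamma(G/P,\ \cA_\fp\otimes_{\cA_\fl}M).
\]
For $GL_n$ this is the Hall product of \cite{SV,PT}. Without its differential, $\cA_\fp$ is $\cA_\fl\otimes\CC[\fu^2]\otimes\ext\fu^*$. Weyl's formula therefore gives
\begin{equation}\label{eq:Kind}
K(\Ind_LM)=\ind_LK(M).
\end{equation}
Induction from $T$ can be carried out in stages through $L$, because $\cA_\fb=\cA_\fp\otimes_{\cA_\fl}\cA_{\fb\cap\fl}$.

Put $\cN=\cA_\fb\otimes_{\cA_\ft}\CC[\ft^2]=\CC[\fb^2]\otimes\ext\fn^*$. For a weight $\mu$, let
\[
\cR_\mu=\Ind_T(\CC[\ft^2]\otimes\CC_\mu)=R\Gamma(G/B,\ \cN\otimes\CC_\mu).
\]
A second theorem of Ginzburg states that $\cR_0\simeq R$, equivariantly and with its bigrading \cite[Thm.~1.4.5]{Gi10}, \cite{Gi12}. Write $R_L$ and $\mathsf K_L$ for the analogues of $R$ and $\mathsf K$ for the group $L$.

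\begin{lem}\label{lem:ind}
There is a $W_L$-equivariant isomorphism $\Ind_L(R_L)\simeq R$. Consequently $\mathsf K(\Ind_{W_L}^W\psi)=\ind_L\mathsf K_L(\psi)$ for every class function $\psi$ on $W_L$.
\end{lem}
\begin{proof}
The isomorphism follows from induction in stages and Ginzburg's theorem for $L$ and $G$. Where $X_1$ is regular semisimple, both actions of $W_L$ are by deck transformations of the same cover. They agree everywhere because $R$ is torsion-free. Now take isotypic components and use \eqref{eq:Kind}.
\end{proof}

\subsection{Matrix factorizations}
Introduce a third element $X_3\in\g$, whose coordinates have cohomological degree $2$ and bidegree $(-1,-1)$. Define the {\em charge} of an element of cohomological degree $k$ and bidegree $(a,b)$ to be $3k+2a+2b$. All coordinates on $\g^3$ have charge $2$. The group $SL_3$ acts on $\g^3$, its diagonal torus induces the bigrading, and it preserves the cubic form
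\[
\varphi=(X_3,[X_1,X_2]).
\]

We use the derived category of equivariant factorizations of $\varphi$, graded by charge \cite{BFK,EP}. Every coherent object is isomorphic to a {\em minimal} one, meaning a free factorization of finite rank whose differential vanishes at the origin. Morphisms between minimal objects are homotopy classes of maps, so they induce maps of the fibres at the origin. Proper direct image preserves coherence and is right adjoint to pullback.

Koszul duality \cite{Is} is the functor
\[
\Psi(M)=\Big(M\otimes\CC[X_3],\ d_M+\sum_a X_3^a\eta_a\Big)
\]
on $D(G)$, where the $\eta_a$ are the odd generators of $\cA_\g$ and the $X_3^a$ are the dual coordinates. P\u adurariu and Toda use it systematically for commuting matrices \cite{PT}. Transfer the differential to the minimal free resolution of $M$ over $S$, as in the higher homotopy construction of \cite{Ei}. This gives a minimal model
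\begin{equation}\label{eq:min}
\Psi(M)\cong\Tor^S(M,\CC)\otimes\CC[\g^3]
\end{equation}
whose reduction modulo $X_3$ is that resolution.

Let $\varpi:G\times^B\fb^3\to\g^3$ be the natural map. Then $\varpi^*\varphi=0$, because $[\fb,\fb]$ is orthogonal to $\fb$. So a line bundle on $G\times^B\fb^3$, with zero differential, is a factorization of $\varpi^*\varphi$.

\begin{lem}\label{lem:mf}
$\Psi(\cR_\mu)\cong R\varpi_*\cO(\mu+2\rho)$, where the generator of the line bundle has cohomological degree $-N$ and bidegree $(N,N)$.
\end{lem}
\begin{proof}
The left side is the direct image from $G\times^B(\fb^2\times\g)$ of the bundle $\ext\fn^*\otimes\CC_\mu$. Its differential is the sum of contraction with $[X_1,X_2]\in\fn$ and exterior multiplication by the image of $X_3$ in $\g/\fb=\fn^*$. That image is a regular section, with zero locus $G\times^B\fb^3$. We thus have a Koszul factorization, which is isomorphic to the restriction of its top exterior power to the zero locus \cite[\S3]{BFK}. Finally $\ext^N\fn^*=\CC_{2\rho}$.
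\end{proof}

\section{The minuscule recurrence}\label{sec:rec}
Let $\lambda$ and $L$ be as in Theorem~\ref{thm:rec}. Let $V=H^0(G/P,\CC_\lambda)$; its weights are the elements of $W\lambda$, each with multiplicity one. The object
\[
M=\Ind_L(R_L^{W_L}\otimes\CC_\lambda)
\]
is a direct summand of $\Ind_L(R_L\otimes\CC_\lambda)\simeq\cR_\lambda$. Lemma~\ref{lem:ind} and the $P$-equivariant projection $V\to\CC_\lambda$ give a morphism
\[
f:\ V\otimes R^W\to V\otimes R^{W_L}\simeq V\otimes\Ind_L(R_L^{W_L})\to M
\]
in $D(G)$. We prove that $f$ is an isomorphism. We first split it, and then show by a weight argument that the complement is zero.

\subsection{Splitting}
\begin{lem}\label{lem:van}
$H^k(\cR_\lambda)=0$ for $k>0$.
\end{lem}
\begin{proof}
View $\cN$ as a sheaf on $\tg$ by means of $X_1$. It is the symmetric algebra of the complex $\operatorname{ad}X_1:\g/\fb\to\g/\fn$, placed in degrees $-1$ and $0$. Form its Koszul complex with respect to the linear coordinates of $X_2\in\g$ and of the image of $X_2$ in $\ft$. The result is the symmetric algebra of
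\[
\g/\fb\oplus\g\oplus\ft\to\g/\fn.
\]
Up to signs, this is the surjection from the tangent bundle of $G/B\times\g\times\ft$ onto the normal bundle of $\tg$. The Koszul complex is therefore quasi-isomorphic to $\bigoplus_j\ext^jT_{\tg}[j]$. As $\tg$ has trivial canonical bundle, this is $\gr^F\DR(\cO_{\tg})$. By the graded Nakayama lemma, passing to the Koszul complex does not change the top degree in which $\cR_\lambda$ has cohomology. So it suffices to show that $\gr^F\DR(\cO_{\tg})\otimes\cO(\lambda)$ has no hypercohomology in positive degrees.

The map $\tg\to G/P\times\g$ is small over its image, so the direct image of $\cO_{\tg}$ is a single Hodge module. Extend it to a Hodge module $\cM$ on $G/P\times\mathbb P(\g\oplus\CC)$. Apply (S3) to the ample bundle $\cO(\lambda)\boxtimes\cO(l)$ with $l\gg0$. By Serre's theorems, the direct images of $\gr^F\DR(\cM)\otimes\cO(\lambda)$ on $\mathbb P(\g\oplus\CC)$ vanish in positive degrees. Restricting to the affine space $\g$ and using (S1) completes the proof.
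\end{proof}

\begin{lem}\label{lem:codim}
The map $f$ is a quasi-isomorphism outside a closed subset of $\fC_\g$ of codimension at least $2$. It is a quasi-isomorphism wherever $X_1$ is regular semisimple.
\end{lem}
\begin{proof}
The open subset $\fC'\subset\fC_\g$ where $X_1$ is regular is a vector bundle over $\g^{\rm reg}$. For regular $X_1\in\fb$, the map $\operatorname{ad}X_1:\fb\to\fn$ is onto, and its kernel is the whole centralizer of $X_1$. Hence over $\fC'$ the complex $\cN$ resolves the structure sheaf of $\tg\times_\g\fC'$. Over $\g^{\rm reg}$, the map $\pi_P:G\times^P\fp\to\g$ is finite and flat of degree $\dim V$, and its source is the quotient of $\tg$ by $W_L$. It follows that $f|_{\fC'}$ is the pullback of the map of vector bundles
\[
V\otimes\cO\to\pi_{P*}\cO(\lambda).
\]
At $X_1$, this map restricts sections to the finite subscheme $\pi_P^{-1}(X_1)$ of $G/P\subset\mathbb P(V^*)$.

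If $X_1\in\ft$ is regular, this subscheme consists of the weight lines, and restriction is bijective. Next let $X_1=s+e$ be the Jordan decomposition of a regular element such that $Z_G(s)$ has semisimple rank one. Since $\lambda$ is minuscule, $V^*$ is a sum of $Z_G(s)$-modules of dimensions $1$ and $2$, whose projectivizations lie in $G/P$. The subscheme contains each of these points, and the double zero of $e$ on each of these lines. That accounts for its whole length. Restriction is again bijective, since sections of $\cO_{\mathbb P^1}(1)$ restrict bijectively to a double point. The same statements hold with $X_1$ and $X_2$ exchanged.

Finally, stratify $\g$ by the conjugacy class of the pair $(Z_G(s),e)$. The preimage of a stratum in $\fC_\g$ is irreducible, of dimension $\dim\g$ plus the dimension of the centre of $Z_G(s)$. Its codimension is thus the semisimple rank of $Z_G(s)$. The only strata of codimension at most $1$ not yet covered have rank one and $e=0$. On those, the generic $X_2$ is regular semisimple.
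\end{proof}

\begin{prop}\label{prop:split}
In $D(G)$ we have $M\simeq(V\otimes R^W)\oplus C$, with $f$ the inclusion of the first summand. The complex $C$ is acyclic wherever $X_1$ is regular semisimple.
\end{prop}
\begin{proof}
Let $\fC''$ be the largest open set on which $f$ is a quasi-isomorphism. Lemma~\ref{lem:van} provides a truncation map $M\to H^0(M)$. Compose it with
\[
H^0(M)\to\Gamma(\fC'',H^0(M))\cong\Gamma(\fC'',V\otimes R^W)=V\otimes R^W.
\]
The last equality holds by Lemma~\ref{lem:codim} and the normality of $R^W$. The composite is a left inverse of $f$.
\end{proof}

\subsection{Weights}
The estimates of this subsection are of the kind used for window categories by \v Spenko and Van den Bergh \cite{SVdB}, and in \cite{PT}. Fix a dominant cocharacter $\xi$ with centralizer $L$. Call $\langle\xi,\mu\rangle$ the {\em level} of a weight $\mu$, and let $m$ be the level of $\lambda+2\rho$.

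\begin{lem}\label{lem:bott}
Let $\mu=\lambda+\sum_{\alpha>0}n_\alpha\alpha$ with $n_\alpha\in\{-2,-1,0,1\}$. Then the restriction map
\[
R\Gamma(G/B,\CC_\mu)\to R\Gamma(P/B,\CC_\mu)
\]
is an isomorphism in levels $\ge m$.
\end{lem}
\begin{proof}
The weight $\mu+\rho-\lambda$ is a combination of the positive roots with coefficients in $[-\frac32,\frac32]$. This property is preserved by $W$. Hence for every $w\in W$,
\begin{equation}\label{eq:dot}
w\cdot\mu:=w(\mu+\rho)-\rho=w\lambda+2\rho-\sum_{\alpha>0}d_\alpha\alpha\quad\text{with }d_\alpha\ge0.
\end{equation}
If $w\notin W_L$, then $w\lambda$ has smaller level than $\lambda$, so $w\cdot\mu$ has level $<m$. If $w\in W_L$, then $w\cdot\mu$ has the same level as $\mu$. When $\mu$ has level $<m$, Bott's theorem now shows that both sides vanish in levels $\ge m$.

Otherwise $\mu$ has level $m$. If the right side is zero, then so is the left, by the Leray spectral sequence. If not, the right side is a shift of the simple $L$-module of highest weight $w\cdot\mu$, for some $w\in W_L$. In \eqref{eq:dot} only roots of $L$ can then have $d_\alpha\neq0$. These pair nonpositively with the simple coroots outside $L$, so $w\cdot\mu$ is dominant for $G$. The left side is the same shift of the simple $G$-module of highest weight $w\cdot\mu$, and restriction is the projection onto its top level.
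\end{proof}

\begin{prop}\label{prop:levels}
All weights of $\Tor^S(C,\CC)$ have level less than $m$.
\end{prop}
\begin{proof}
Regard $S_L=\CC[\fl^2]$ as a quotient of $S$. Since $\xi$ acts trivially on $S_L$, every $L$-equivariant complex of $S_L$-modules is the direct sum of its levels. Apply $\otimes^{\mathbf L}_SS_L$ to the restriction map
\[
\cR_\lambda\to R\Gamma(P/B,\cN\otimes\CC_\lambda)\simeq\cA_\fp\otimes_{\cA_\fl}R_L\otimes\CC_\lambda.
\]
Computing the target with a Koszul complex, we get
\begin{equation}\label{eq:res}
\cR_\lambda\otimes_S^{\mathbf L}S_L\to R_L\otimes\ext(\fu\oplus\fu)\otimes\ext\fu^*\otimes\CC_\lambda.
\end{equation}
The weights of $\fu$ have negative level. So the part of the target in levels $\ge m$ is a shift of $R_L\otimes\det\fu^*\otimes\CC_\lambda$.

We claim that \eqref{eq:res} is a quasi-isomorphism in levels $\ge m$. By the graded Nakayama lemma, we may check this after applying $\otimes_{S_L}^{\mathbf L}\CC$. The map then becomes restriction from $G/B$ to $P/B$ for the complex of $B$-modules $(\cN\otimes\CC_\lambda)\otimes_S^{\mathbf L}\CC$. The weights in the cohomology of this complex occur in
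\[
\ext(\fn\oplus\fn)\otimes\ext\fn^*\otimes\CC_\lambda.
\]
They have the form required in Lemma~\ref{lem:bott}, and the claim follows by d\'evissage.

The part of $C\otimes_S^{\mathbf L}S_L$ in levels $\ge m$ is therefore a direct summand of a shifted and twisted copy of $R_L$. By Proposition~\ref{prop:split}, it vanishes on the dense open subset of $\fC_\fl$ where $X_1$ is regular semisimple in $\g$. Since $R_L$ is torsion-free, it is zero. Apply $\otimes_{S_L}^{\mathbf L}\CC$ to finish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rec}}
By \eqref{eq:min}, Lemma~\ref{lem:mf} and adjunction, the morphisms $\Psi(C)\to\Psi(\cR_\lambda)$ are computed by the $B$-hypercohomology of a complex with underlying module
\[
Q=\Tor^S(C,\CC)^*\otimes\CC[\fb^3]\otimes\CC_{\lambda+2\rho}.
\]
This hypercohomology is the cohomology of $(\ext\fn^*\otimes Q)^T$. The weights of $\CC[\fb^3]$ and of $\ext\fn^*$ have nonnegative level. By Proposition~\ref{prop:levels}, every weight of $\ext\fn^*\otimes Q$ then has positive level, so there are no $T$-invariants.

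Every morphism $\Psi(C)\to\Psi(\cR_\lambda)$ is thus zero. But $C$ is a direct summand of $\cR_\lambda$, so $\Psi(C)=0$. By \eqref{eq:min} we get $\Tor^S(C,\CC)=0$, and hence $C=0$. We have proved that
\[
V\otimes R^W\simeq\Ind_L(R_L^{W_L}\otimes\CC_\lambda),
\]
and the theorem follows from \eqref{eq:Kind}.\qed

\section{Application of the $SL_3$ symmetry}\label{sec:sym}
\subsection{Proof of Theorem~\ref{thm:sl3}}
The map $\varpi$ is $SL_3$-equivariant. So $R\varpi_*\cO(2\rho)$, with its generator in degree zero, has a minimal $G\times SL_3$-equivariant model $\mathcal F$. By Lemma~\ref{lem:mf} and \eqref{eq:min}, the fibre of $\mathcal F$ at the origin is $\Tor^S(R,\CC)$, with the bidegree lowered by $(N,N)$ and the charge shifted by a constant. This gives an action of $SL_3$ on $\Tor^S(R,\CC)$ with the stated weights, preserving $2a+2b-3i$. The point is to show that it commutes with $W$.

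Let $\mathcal E$ be the algebra of homotopy classes of $G$-equivariant endomorphisms of $\mathcal F$ of charge $0$. It is a finite-dimensional rational $SL_3$-module. Compute it in the model \eqref{eq:min}, filtering by the degree in $X_3$. This exhibits $\mathcal E$, with all its gradings, as a subquotient of
\[
\operatorname{Ext}^*_S(R,R)\otimes\CC[X_3].
\]
Since $R$ is a module, only cohomological degrees $k\ge0$ occur here. In charge $0$ we have $2(a+b)=-3k$, so $a+b\le0$.

This says that the one-parameter subgroup $\operatorname{diag}(s,s,s^{-2})$ has no positive weight on $\mathcal E$. Its weights on any $SL_3$-module add up to zero, so it acts trivially. It is not central, and hence all of $SL_3$ acts trivially on $\mathcal E$. In particular the endomorphisms $\Psi(w)$, $w\in W$, commute with $SL_3$ on the fibre at the origin.

The action therefore passes to each $\Tor^S(R_E,\CC)$. It preserves the parity of $i$, so $t^NK_E$ is a virtual character of $G\times SL_3$. The displayed isomorphism in the theorem is induced by the Weyl group element exchanging $q_2$ and $q_3$.\qed

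\subsection{Proof of Theorem~\ref{thm:small}}
Consider the polynomial
\[
\mathsf K(\delta_u)=\sum_{i=0}^r(-u)^{r-i}K_{\wedge^i\ft}.
\]
It has degree $r$ in $u$ and leading coefficient $(-1)^rK_\g$. By Lagrange interpolation, it suffices to show that it takes the value $\mathsf p(u)$ at each of the six points $u=q_k^{\pm1}$.

Equation \eqref{eq:node} says that $t^N\mathsf K(\delta_u)=u^{-N}\Lambda_\g(u)$ at $u=q_2$. By Theorem~\ref{thm:sl3}, the coefficients on the left are symmetric in $q_1,q_2,q_3$. So the same equality holds at $u=q_1$ and $u=q_3$. This settles three of the points, for $G$ and equally for each Levi subgroup.

For the other three, note that $\delta_{1/u}=(-u)^{-r}\,\mathrm{sgn}\cdot\delta_u$. Solomon's identity \cite{So} states that $\mathrm{sgn}=\sum_L(-1)^{r_L}\Ind_{W_L}^W1$. With Lemma~\ref{lem:ind}, it gives
\[
\mathsf K(\delta_{1/q_k})=(-q_k)^{-r}\sum_L(-1)^{r_L}\ind_L\mathsf K_L(\delta_{q_k})=\mathsf p(q_k^{-1}),
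\]
as required.\qed

\subsection{Remarks}
For $\mathfrak{gl}_n$, Lemma~\ref{lem:ind} says that $E\mapsto t^NK_E$ takes induction products to the shuffle products of \cite{GZJ}. By Theorem~3 of that paper, it takes the trivial representation to the partition function of the unit $1_n$ of the Hecke algebra. Let $E$ be the irreducible representation attached to a partition $\sigma$. By \cite[Thm.~1]{GZJ} and the Jacobi--Trudi identity, $t^NK_E$ is then the partition function of the central element $\det(1_{\sigma_i-i+j})$, where the determinant is expanded with the shuffle product. These elements form a basis of the centre. This gives a geometric meaning to the remaining partition functions, a question left open in \cite[\S1.4]{GZJ}.

Since $K_\g$ is multiplicative over direct sums, Corollary~\ref{cor:closed} and Theorem~\ref{thm:small} give it in closed form whenever $\g$ has no factor of type $E_8$. In type $E_8$ it is given by \eqref{eq:det}, but we have not evaluated that determinant. There is no nonzero minuscule weight in this type, and interpolation would need nine points where we have six.

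\begin{thebibliography}{SVdB}
\bibitem[BC]{BC} A.~B\u alibanu and P.~Crooks, \emph{Perverse sheaves and the cohomology of regular Hessenberg varieties}, arXiv:2004.07970.
\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014).
\bibitem[BG]{BG} G.~Bellamy and V.~Ginzburg, \emph{Some combinatorial identities related to commuting varieties and Hilbert schemes}, with an appendix by E.~Zoque, arXiv:1011.5957.
\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988).
\bibitem[DPS]{DPS} F.~De Mari, C.~Procesi and M.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).
\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).
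\bibitem[EP]{EP} A.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015).
\bibitem[Gi10]{Gi10} V.~Ginzburg, \emph{Isospectral commuting variety and the Harish-Chandra $D$-module}, arXiv:1002.3311.
\bibitem[Gi12]{Gi12} V.~Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $D$-module, and principal nilpotent pairs}, Duke Math. J. \textbf{161} (2012), arXiv:1108.5367.
\bibitem[Go]{Go} P.~Goyal, \emph{The commuting scheme of $\mathfrak g_2$ and a degree formula for commuting schemes}, arXiv:2610.05018.
\bibitem[GZJ]{GZJ} A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.
\bibitem[Is]{Is} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).
\bibitem[Lu95]{Lu95} G.~Lusztig, \emph{Study of perverse sheaves arising from graded Lie algebras}, Adv. Math. \textbf{112} (1995).
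\bibitem[Lu10]{Lu10} G.~Lusztig, \emph{Graded Lie algebras and intersection cohomology}, Progr. Math. \textbf{284} (2010), arXiv:math/0604535.
\bibitem[PS]{PS} M.~Precup and E.~Sommers, \emph{Perverse sheaves, nilpotent Hessenberg varieties, and the modular law}, arXiv:2201.13346.
\bibitem[PT]{PT} T.~P\u adurariu and Y.~Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\CC^3$ (part I)}, arXiv:2207.01899.
\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979).
\bibitem[Sa88]{Sa88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).
\bibitem[Sa90]{Sa90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).
\bibitem[Sa91]{Sa91} M.~Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991).
\bibitem[So]{So} L.~Solomon, \emph{The orders of the finite Chevalley groups}, J. Algebra \textbf{3} (1966).
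\bibitem[SV]{SV} O.~Schiffmann and E.~Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb A^2$}, Duke Math. J. \textbf{162} (2013), arXiv:0905.2555.
\bibitem[SVdB]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).
\bibitem[SY]{SY} J.~Sempliner and X.~Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.
\bibitem[Ty]{Ty} J.~Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, Contemp. Math. \textbf{460} (2008).
\bibitem[VX]{VX} K.~Vilonen and T.~Xue, \emph{A note on Hessenberg varieties}, arXiv:2101.08652.
\end{thebibliography}
\end{document}
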